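# An elementary proof that counting orbits of unipotent groups is wild

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossmann proved that the number of $\mathbb F_q$-points of any scheme of finite type over $\mathbb Z$ can be expressed modulo $q^n$ through class numbers of unipotent groups, and also through numbers of linear orbits. His proof rests on the universality theorem of Belkale and Brosnan. We give a short, self-contained proof using $2\times2$ determinants and the orbit-counting lemma. It yields an exact formula involving only two groups. We also show that the denominator in this formula is optimal, which settles a question of Rossmann.

## 1. Introduction

Write $k(G)$ for the number of conjugacy classes of a finite group $G$, and $\mathrm U_d$ for the group scheme of upper unitriangular $d\times d$ matrices. Group schemes are over $\mathbb Z$, and $\mathrm U_d$ acts on row vectors.

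An alternating bilinear map $\beta\colon\mathbb Z^d\times\mathbb Z^d\to\mathbb Z^e$ defines a *Baer group scheme* $G_\beta$ [RV, §2.4]. For a commutative ring $R$, the group $G_\beta(R)$ is the set $R^d\times R^e$ with multiplication
$$
(u,w)(v,w')=\Bigl(u+v,\ w+w'+\sum_{i>j}u_iv_j\,\beta(\varepsilon_i,\varepsilon_j)\Bigr),
$$
where $\varepsilon_1,\dots,\varepsilon_d$ is the standard basis. Comparing the two orders of multiplication gives
$$
(v,w')^{-1}(u,w)(v,w')=\bigl(u,\ w+\beta(u,v)\bigr). \tag{1}
$$

We reprove the following theorem.

**Theorem 1** (Rossmann [R3, Theorem A]). *Let $Y$ be a scheme of finite type over $\mathbb Z$, and let $n\ge1$. There are Baer group schemes $G_1,\dots,G_r$, commutative closed subgroup schemes $M_i\le \mathrm U_{d_i}$, and $f_i,g_i\in\mathbb Z[X^{\pm1}]$ $(1\le i\le r)$ such that, for every prime power $q$, the numbers*
$$
F(q)=\sum_{i=1}^r f_i(q)\,k(G_i(\mathbb F_q)),\qquad
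G(q)=\sum_{i=1}^r g_i(q)\,\#\bigl(\mathbb F_q^{d_i}/M_i(\mathbb F_q)\bigr)
$$
*are integers and $\#Y(\mathbb F_q)\equiv F(q)\equiv G(q)\pmod{q^n}$.*

### Previous work

Boston and Isaacs [BI] and O'Brien and Voll [OV] constructed groups whose class numbers involve the point counts of certain Pfaffian hypersurfaces. For arbitrary $Y$, the only earlier proof I know is Rossmann's. It has three ingredients:

- the theorem of Belkale and Brosnan [BB, Theorem 0.5] on invertible symmetric matrices with prescribed zeros, which itself relies on Mnëv-type universality for matroids;
- the theory of average sizes of kernels and its dualities [R1, R2, RV];
- a limit in a $q$-adically completed ring of counting functions.

In that proof the groups depend on $n$, although their number $r$ can be chosen to depend only on $Y$. Rossmann leaves open whether the congruences can be replaced by equations, possibly with a larger coefficient ring than $\mathbb Z[X^{\pm1}]$.

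### What is new

Our proof uses none of these ingredients, and it gives a stronger statement.

**Theorem 2.** *Let $Y$ be a scheme of finite type over $\mathbb Z$. There are an integer $c\ge0$, Baer group schemes $G_1,G_2$, and commutative closed subgroup schemes $M_i\le\mathrm U_{d_i}$ $(i=1,2)$ such that, for every prime power $q$,*
$$
k(G_i(\mathbb F_q))=\#\bigl(\mathbb F_q^{d_i}/M_i(\mathbb F_q)\bigr)\qquad(i=1,2)
$$
*and*
$$
q\,k(G_1(\mathbb F_q))-k(G_2(\mathbb F_q))=q^{c}(q-1)(q^2-1)\,\#Y(\mathbb F_q). \tag{2}
$$

**Theorem 2 implies Theorem 1.** Write $(X-1)(X^2-1)=1-T$, where $T=X+X^2-X^3$. Put
$$
S=X^{-c}(1+T+\dots+T^{n-1}),\qquad f_1=g_1=XS,\qquad f_2=g_2=-S.
$$
Then $F(q)=G(q)=(1-T(q)^n)\,\#Y(\mathbb F_q)$. This is an integer, and it is congruent to $\#Y(\mathbb F_q)$ modulo $q^n$ because $q$ divides $T(q)$. ∎

Thus one can always take $r=2$, with groups that do not depend on $n$. No characteristic is excluded.

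Section 2 contains the whole proof of Theorem 2. The later sections are complements and are not needed for it. Section 3 recovers Rossmann's density theorem [R3, Theorem C]. Section 4 shows that equations with coefficients in $\mathbb Z[X^{\pm1}]$ are impossible in general, and determines the optimal denominators.

## 2. Proof of Theorem 2

The idea is that every polynomial of degree at most two in $z_1,\dots,z_m$ is a linear combination of the $2\times2$ minors of
$$
\begin{pmatrix}1&z_1&\cdots&z_m&0&0&\cdots&0\\ 0&0&\cdots&0&1&z_1&\cdots&z_m\end{pmatrix}.
$$
A system of linear equations in these minors says that the two rows commute in a suitable Baer group.

### Step 1. Reduction to quadratic equations

This step is standard. Cover $Y$ by affine open subschemes $A_1,\dots,A_t$. The set $Y_i=A_i\setminus\bigcup_{j<i}A_j$ is closed in $A_i$, so it is affine with its reduced structure. Every $\mathbb F_q$-point of $Y$ factors through exactly one $Y_i$. We may therefore replace $Y$ by the affine scheme $\bigsqcup_i Y_i$, which is defined by finitely many polynomial equations over $\mathbb Z$.

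If an equation contains a monomial $z_iz_j\mu$ of degree at least three, replace that monomial by $z'\mu$, where $z'$ is a new variable, and add the equation $z'=z_iz_j$. This preserves the number of solutions. After finitely many such moves we have $s$ equations of degree at most two in variables $z_1,\dots,z_m$. We may assume $m\ge1$, by adding a variable and setting it equal to zero if necessary.

Hence there are integers $c_{hij}$ such that, for every $q$, the number $\#Y(\mathbb F_q)$ counts the solutions in $\mathbb F_q^{m+1}$ of
$$
z_0=1,\qquad \sum_{i,j=0}^m c_{hij}\,z_iz_j=0\quad(1\le h\le s). \tag{3}
$$

### Step 2. Two alternating maps

Put $d=2m+2$ and $e=3m+s$. View a pair $(u,v)$ of vectors of length $d$ as the rows of a $2\times d$ matrix, and call its **columns** $x_0,\dots,x_m,y_0,\dots,y_m$. The determinant of any two columns is an alternating bilinear form in $(u,v)$.

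Let $\beta_1\colon\mathbb Z^d\times\mathbb Z^d\to\mathbb Z^e$ be the alternating map with components
$$
\det(x_0,x_i),\qquad \det(y_0,y_i),\qquad \det(x_i,y_0)-\det(x_0,y_i)\qquad(1\le i\le m), \tag{4}
$$
$$
\sum_{i,j=0}^m c_{hij}\det(x_i,y_j)\qquad(1\le h\le s). \tag{5}
$$
Let $\beta_2\colon\mathbb Z^d\times\mathbb Z^d\to\mathbb Z^{e+1}$ have the same components together with $\det(x_0,y_0)$.

For an alternating map $\beta$, let $N_\beta(q)$ be the number of pairs $(u,v)$ over $\mathbb F_q$ with $\beta(u,v)=0$. We claim that
$$
N_{\beta_1}(q)-N_{\beta_2}(q)=\#\mathrm{GL}_2(\mathbb F_q)\cdot\#Y(\mathbb F_q). \tag{6}
$$

The left side counts the matrices on which (4) and (5) vanish and whose $2\times2$ submatrix $(x_0\ y_0)$ is invertible. Left multiplication by $g\in\mathrm{GL}_2(\mathbb F_q)$ multiplies every minor by $\det g$, so it preserves these conditions. The count is therefore $\#\mathrm{GL}_2(\mathbb F_q)$ times the number of such matrices in which $(x_0\ y_0)$ is the identity.

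Suppose that $(x_0\ y_0)$ is the identity. The first two forms in (4) vanish exactly when $x_i=z_ix_0$ and $y_i=z_i'y_0$ for some scalars $z_i,z_i'$. The third then vanishes exactly when $z_i=z_i'$. With $z_0=1$, we now have $\det(x_i,y_j)=z_iz_j$ for all $i,j$. So the vanishing of (5) is precisely the system (3). This proves (6).

### Step 3. Conjugacy classes are linear orbits

For any alternating map $\beta\colon\mathbb Z^d\times\mathbb Z^d\to\mathbb Z^b$, write $\beta(u,v)=uB(v)$, where $B(v)$ is a $d\times b$ matrix of linear forms in $v$. Consider the homomorphism
$$
\rho_\beta\colon\mathbb G_a^d\to\mathrm U_{d+b},\qquad
v\mapsto\begin{pmatrix}I_d&B(v)\\0&I_b\end{pmatrix}.
$$
The matrix $\rho_\beta(v)$ sends $(u,w)$ to $(u,w+\beta(u,v))$. By (1), the orbits of this action on $\mathbb F_q^{d+b}$ are exactly the conjugacy classes of $G_\beta(\mathbb F_q)$. Moreover, $v$ fixes $(u,w)$ if and only if $\beta(u,v)=0$. The number of orbits is the average number of fixed points, so
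$$
k(G_\beta(\mathbb F_q))=\#\bigl(\mathbb F_q^{d+b}/\rho_\beta(\mathbb F_q^d)\bigr)=q^{b-d}N_\beta(q). \tag{7}
$$

Now take $\beta=\beta_i$ with $i\in\{1,2\}$. Because of the components $\det(x_0,x_j)$ and $\det(y_0,y_j)$, and since $m\ge1$, every coordinate of $v$ occurs up to sign as an entry of $B(v)$. Thus $\rho_{\beta_i}$ is a closed immersion over $\mathbb Z$. Its image is a commutative closed subgroup scheme $M_i\le\mathrm U_{d_i}$, where $d_1=d+e$ and $d_2=d+e+1$.

Put $G_i=G_{\beta_i}$. Then (7) gives the first assertion of Theorem 2. By (6), (7) and $\#\mathrm{GL}_2(\mathbb F_q)=q(q-1)(q^2-1)$,
$$
q\,k(G_1(\mathbb F_q))-k(G_2(\mathbb F_q))
=q^{e+1-d}\bigl(N_{\beta_1}(q)-N_{\beta_2}(q)\bigr)
=q^{m+s}(q-1)(q^2-1)\,\#Y(\mathbb F_q).
$$
This is (2) with $c=m+s$. Theorems 1 and 2 are proved. ∎

**Sources of the ideas.** Formula (7) is known; see [R1, Lemma 2.1] and [RV, §2.4]. Encoding a variety by linear equations together with a rank condition is classical. For example, Reineke [Re] uses it to realise every projective variety as a quiver Grassmannian. The step that replaces the Belkale–Brosnan theorem is (6): adding one component to $\beta_1$ and subtracting isolates a single affine chart of the Grassmannian of planes.

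## 3. A variant, and the density theorem

Let $C$ be a linear map from $\mathbb Z^a$ to a module of integer matrices of a fixed size. Following [R3], call $C$ *immersive* if it is a split injection. For $\ell\ge1$, put
$$
\operatorname{ask}_\ell(C;q)=q^{-a}\sum_{v\in\mathbb F_q^a}\bigl(\#\ker C(v)\bigr)^\ell,
\qquad\text{where }\ \ker C(v)=\{u: uC(v)=0\}.
$$
In the notation of [R3], this is the average size of the kernel of ${}^\ell C$.

Start again from (3). For $u=(u_0,\dots,u_m)$ and $v=(v_0,\dots,v_m)$, define the matrix $C_1(v)$ by letting $uC_1(v)$ have the components
$$
u_iv_0-u_0v_i\quad(1\le i\le m),\qquad \sum_{i,j=0}^m c_{hij}u_iv_j\quad(1\le h\le s).
$$
Define $C_2(v)$ by adding the component $u_0v_0$. Both maps are immersive, since every $v_i$ occurs up to sign as a matrix entry.

**Proposition 3.** *For all $\ell\ge1$ and all prime powers $q$,*
$$
q^{m+1}\bigl(\operatorname{ask}_\ell(C_1;q)-\operatorname{ask}_\ell(C_2;q)\bigr)=(q-1)(q^\ell-1)\,\#Y(\mathbb F_q).
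$$

*Proof.* If $v_0=0$, the two kernels coincide. If $v_0\ne0$, the first $m$ components force $u$ to be a multiple of $v$, so $\ker C_2(v)=0$. In this case $\ker C_1(v)$ is the line $\mathbb F_qv$ if $v/v_0$ solves (3), and is zero otherwise. Hence exactly $(q-1)\,\#Y(\mathbb F_q)$ vectors $v$ contribute to the left side, and each contributes $q^\ell-1$. ∎

Rossmann's density theorem [R3, Theorem C] compares, for fixed $\ell$, two $\mathbb Z[q^{\pm1}]$-modules of functions of $q$. The first is spanned by the functions $\operatorname{ask}_\ell(C;q)$ with $C$ immersive, and the second by the functions $\#Y(\mathbb F_q)$. The theorem says that they have the same closure under $q$-adic approximation that is uniform in $q$.

This follows from Proposition 3. The first module lies in the second, because $q^a\operatorname{ask}_\ell(C;q)$ counts the solutions of $u^{(1)}C(v)=\dots=u^{(\ell)}C(v)=0$. Conversely, write $(X-1)(X^\ell-1)=1-T$, so that $X$ divides $T$. As in §1, the first module contains $(1-T(q)^n)\,\#Y(\mathbb F_q)$ for every $n$, and these functions converge to $\#Y(\mathbb F_q)$.

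The case $\ell=1$ also gives a smaller denominator for linear orbits. As in Step 3, the matrices $\left(\begin{smallmatrix}I&C_i(v)\\0&I\end{smallmatrix}\right)$ form a commutative closed subgroup scheme of $\mathrm U_{2m+s+i}$. By orbit counting, it has $o_i(q)=q^{m+s+i-1}\operatorname{ask}_1(C_i;q)$ linear orbits over $\mathbb F_q$. Therefore
$$
q\,o_1(q)-o_2(q)=q^s(q-1)^2\,\#Y(\mathbb F_q). \tag{8}
$$

## 4. The denominators are optimal

**Proposition 4.** *Let $Y=\operatorname{Spec}\mathbb Z[z]/(z^2+1)$, and let $D,f_1,\dots,f_r\in\mathbb Z[X^{\pm1}]$. Suppose that*
$$
D(p)\,\#Y(\mathbb F_p)=\sum_{i=1}^r f_i(p)\,\nu_i(p)\qquad\text{for all but finitely many primes }p.
$$

(a) *If $\nu_i(p)=k(G_i(\mathbb F_p))$ for Baer group schemes $G_i$, then $(X-1)(X^2-1)$ divides $D$.*

(b) *If $\nu_i(p)=\#(\mathbb F_p^{d_i}/M_i(\mathbb F_p))$ for subgroup schemes $M_i\le\mathrm U_{d_i}$, then $(X-1)^2$ divides $D$.*

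*Proof.* Let $\Delta$ be the asserted divisor. We first show that $\nu_i(p)\equiv p^{a_i}\pmod{\Delta(p)}$, with $a_i$ independent of $p$.

In case (a), let $\beta\colon\mathbb Z^d\times\mathbb Z^d\to\mathbb Z^b$ be alternating. Vectors $u,v$ with $\beta(u,v)\ne0$ are linearly independent, so $\mathrm{GL}_2(\mathbb F_p)$ acts freely on the set of such pairs. Thus $\Delta(p)$ divides $p^{2d}-N_\beta(p)$. Since $p$ is prime to $\Delta(p)$, formula (7) gives $k(G_\beta(\mathbb F_p))\equiv p^{d+b}\pmod{\Delta(p)}$. (This is a special case of P. Hall's congruence for class numbers of $p$-groups.)

In case (b), $M_i(\mathbb F_p)$ is a $p$-group, so $p-1$ divides $\#O-1$ for every orbit $O$. The scalars $\mathbb F_p^\times$ permute the nonzero orbits and preserve their sizes. They act freely on these orbits, because a unipotent matrix has no eigenvalue other than $1$. Hence $(p-1)^2$ divides $\sum_O(\#O-1)=p^{d_i}-\nu_i(p)$.

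After multiplying by a power of $X$, we may assume that $D$ and the $f_i$ are polynomials. With $L=\sum_i f_iX^{a_i}$, we obtain
$$
D(p)\,\#Y(\mathbb F_p)\equiv L(p)\pmod{\Delta(p)}
$$
for all large primes $p$.

If $H\in\mathbb Z[X]$ and $\Delta(p)$ divides $H(p)$ for infinitely many $p$, then $\Delta$ divides $H$. Indeed, $\Delta$ is monic, and at large $p$ the remainder of $H$ on division by $\Delta$ has absolute value less than $\Delta(p)$.

Now $\#Y(\mathbb F_p)=0$ for the infinitely many primes $p\equiv3\pmod4$, so $\Delta\mid L$. Also $\#Y(\mathbb F_p)=2$ for the infinitely many primes $p\equiv1\pmod4$, so $\Delta\mid 2D-L$. Hence $\Delta\mid 2D$, and $\Delta\mid D$ because $\Delta$ is monic. ∎

This answers Rossmann's question. Taking $D=1$ shows that neither $F(q)$ nor $G(q)$ in Theorem 1 can in general be made equal to $\#Y(\mathbb F_q)$ with coefficients in $\mathbb Z[X^{\pm1}]$. By (2) and (8), equality is always attainable with the denominator $(X-1)(X^2-1)$ for class numbers and $(X-1)^2$ for linear orbits. By Proposition 4, any denominator that works for all $Y$ is a multiple of the corresponding one of these.
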